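\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}

\title[Rigidity for the Liouville equation]{A short proof of rigidity for the Liouville equation on surfaces of nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciraolo, Farina and Gatti proved that a solution of $-\Delta u=e^u$ on a
complete surface of nonnegative curvature is a standard bubble on the flat
plane, provided it satisfies a lower bound that depends on the volume growth.
We give a short, self-contained proof. Its global part consists of one
computation at a maximum point and one integration by parts. It uses neither
Karp's Liouville theorem nor an isoperimetric inequality, and it gives a
stronger statement, with a remainder term of optimal order.
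\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth, complete, connected, noncompact surface without
boundary, with Gauss curvature $K\ge0$ (equivalently, $\mathrm{Ric}\geq 0$).
Fix $o\in M$. Let $r=d(o,\cdot)$ and $B_R=\{r<R\}$, let $V(R)$ be the area of
$B_R$, and put $q(R)=R^2/V(R)$. We consider solutions $u\in C^2(M)$ of
\begin{equation}\label{eq:L}
-\Delta u=e^u .
\end{equation}
We say that $(M,u)$ is \emph{standard} if $M$ is isometric to the Euclidean plane
and
\[
u(x)=\log\frac{8\lambda^2}{(1+\lambda^2|x-z|^2)^2}
\qquad\text{for some }\lambda>0,\ z\in\R^2 .
\]
Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Ciraolo, Farina and Gatti {\cite[Theorem 1.1]{CFG}}]\label{th:CFG}
Let $u$ solve \eqref{eq:L}. Let $\beta\in(0,1)$ and $c\ge1$, and let
$F\colon[0,\infty)\to(0,\infty)$ be nondecreasing with
$\int_c^\infty\frac{dt}{tF(t)}=\infty$. If
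\begin{equation}\label{eq:hyp}
u\ge-4\log r-q(r)^\beta F(r)^\beta\qquad\text{for } r\ge c,
\end{equation}
then $(M,u)$ is standard.
\end{theorem}

\subsection*{Previous results and proofs}
Chen and Li \cite{CL} classified the solutions on $\R^2$ of finite mass
$\int e^u$. On surfaces with $K\ge0$, rigidity under finite mass and a lower
bound on $u$ was proved by Catino and Monticelli \cite{CM} and improved by Cai
and Lai \cite{CaiLai}. Two methods are known to work without the finite mass
assumption.

The first is the $P$-function method of Ciraolo, Farina and Polvara \cite{CFP},
in which one shows that $P=\Delta (e^{-u/2})$ is constant. Ou \cite{Ou}
observed that $\log P$ is subharmonic. The proof of Theorem~\ref{th:CFG} in
\cite{CFG} starts from this fact. It derives an integral estimate for $P$,
converts it by Jensen's inequality into an $L^{1/\beta}$ estimate for
$(\log P)_+$, smooths the positive part, and applies Karp's $L^p$ Liouville
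theorem \cite{Karp}. The remaining case $P\le1$ is handled by the parabolicity
theorem of Cheng and Yau \cite{CY}.

The second method is isoperimetric. Building on \cite{CaiLai,CMR}, Cai
\cite{Cai} proved that $(M,u)$ is standard if $u\ge-4\log r-o(\log r)$, and
proved the analogue for the $n$-Laplacian in dimension $n$. That proof uses a
capacity estimate, Brendle's sharp isoperimetric inequality with its equality
case \cite{Br}, and the Euclidean classification of finite mass solutions.
The remainder in \eqref{eq:hyp} need not be $o(\log r)$, since $q$ may grow
linearly.

\subsection*{What is new}
We keep the subharmonicity of $\log P$ and replace the global argument of
\cite{CFG} by a comparison of two elementary bounds for $\max P$ on a ball. Put
\[
h(R)=\int_1^R\frac{t\,dt}{V(t)}=\int_1^R q(t)\,\frac{dt}{t}.
\]
The key observation is that $P$, being both log-subharmonic and the Laplacian of
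$v=e^{-u/2}$, obeys a Schwarz lemma: $P\le 43R^{-2}\max_{\overline B_R}v$ on
$B_{R/2}$. Since this bound is pointwise, no $L^p$ Liouville theorem is needed.
In the other direction, one integration by parts shows that
$\max_{\overline B_R}\log P$ grows at least like $h(R)$, unless $\log P$ is
harmonic. Together these give the following.

\begin{theorem}\label{th:main}
Let $u$ solve \eqref{eq:L}. If $(M,u)$ is not standard, then there is
$\varepsilon>0$ such that
\[
\min_{\{r=R\}}u\le-4\log R-\varepsilon\,h(R)\qquad\text{for all large }R .
\]
\end{theorem}

Theorem~\ref{th:CFG} follows in three lines, and these are the only lines in which
$\beta$ and $F$ appear. The two-dimensional case of Cai's theorem follows too,
because $h(R)\ge\pi^{-1}\log R$. I have not found Theorem~\ref{th:main} in the
literature. Section~\ref{sec:sharp} shows that the order $h$ is optimal.

The techniques are classical. Lemma~\ref{lem:P} is known \cite{CFP,Ou}, and its
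equality case goes back to Tashiro \cite{Ta}; we prove it in full.
Lemma~\ref{lem:upper} adapts Ahlfors' proof of the Schwarz lemma \cite{Ah}, with
a bounded subharmonic weight in the spirit of Sibony \cite{Si} and Calabi's
treatment of the cut locus \cite{Cal}. Lemma~\ref{lem:lower} is a standard
capacity argument (see \cite{Gr}); an estimate of this kind is applied to $u$,
rather than to $\log P$, in \cite{CMR,Cai}.

\section{The proof}

We use only elliptic regularity, by which $u$ is smooth, and the following
textbook facts \cite{Pe}.
\begin{itemize}
\item Bochner's formula:
$\Delta|\nabla f|^2=2|\nabla^2f|^2+2\langle\nabla f,\nabla\Delta f\rangle
+2K|\nabla f|^2$.
\item Laplacian comparison: $\Delta d(y,\cdot)\le1/d(y,\cdot)$ away from $y$ and
its cut locus.
\item Bishop--Gromov: $V(t)/t^2$ is nonincreasing and at most $\pi$. Hence $V$ is
locally Lipschitz, $tV'(t)\le2V(t)$ almost everywhere, and
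$h(R)\ge\pi^{-1}\log R$ for $R\geq 1$. In particular $h(R)\to\infty$.
\item If $K\equiv0$, then each $\exp_z\colon T_zM\to M$ is a Riemannian covering.
\end{itemize}

Set $v=e^{-u/2}$ and $P=\Delta v$. Equation \eqref{eq:L} becomes
\begin{equation}\label{eq:v}
vP=|\nabla v|^2+\tfrac12 ,
\end{equation}
so that $P>0$.

\begin{lemma}\label{lem:P}
We have $\Delta\log P\ge0$. If $\Delta\log P\equiv0$, then $(M,u)$ is standard.
\end{lemma}

\begin{proof}
Let $E=\nabla^2v-\frac P2g$ be the trace-free Hessian, so that
$2|\nabla^2v|^2=2|E|^2+P^2$. Taking the gradient and the Laplacian of
\eqref{eq:v}, and using Bochner's formula, we get
\[
v\nabla P=2E(\nabla v),\qquad v\Delta P=2|E|^2+2K|\nabla v|^2 .
\]
A trace-free symmetric $2\times2$ matrix satisfies
$E^2=\frac12|E|^2\,\mathrm{Id}$. Thus $v^2|\nabla P|^2=2|E|^2|\nabla v|^2$, and by
\eqref{eq:v},
\begin{equation}\label{eq:id}
(vP)^2\,\Delta\log P=vP\cdot v\Delta P-v^2|\nabla P|^2
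=|E|^2+2KvP|\nabla v|^2\ge0 .
\end{equation}

Suppose that \eqref{eq:id} vanishes identically. Then $E=0$, so $P$ is a constant
$4b>0$, and $v''=2b$ along every unit speed geodesic. Hence $v\to\infty$ as
$r\to\infty$, so $v$ attains its minimum $a>0$ at some point $z$, and
\[
v(\exp_zX)=a+b|X|^2\qquad\text{for all }X\in T_zM .
\]
This formula shows that $\nabla v\ne0$ away from $z$, so $K\equiv0$ by
\eqref{eq:id}. It also shows that $\exp_z^{-1}(z)=\{0\}$, so the Riemannian
covering $\exp_z$ is an isometry. Finally, \eqref{eq:v} at $z$ gives $8ab=1$, so
$u=-2\log v$ has the required form with $\lambda^2=b/a$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $R>0$ and $A=\max_{\overline B_R}v$. Then $P\le43A/R^2$ on
$\overline B_{R/2}$.
\end{lemma}

\begin{proof}
The function
\[
Q=\frac{(R^2-r^2)^2\,P}{2A-v}
\]
attains its maximum over $\overline B_R$ at a point $x\in B_R$. Near $x$ there is
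a smooth function $\rho\ge r^2$ such that
\[
\rho=r^2,\qquad|\nabla\rho|^2=4r^2,\qquad\Delta\rho\le6\qquad\text{at }x .
\]
Indeed, if $x=o$, take $\rho=r^2$. Otherwise take $\rho=(r(x)/2+d(y,\cdot))^2$,
where $y$ is the midpoint of a minimizing geodesic from $o$ to $x$; then $x$ is
not a cut point of $y$, and $\Delta d(y,\cdot)\le2/r(x)$ at $x$.

After we replace $r^2$ by $\rho$, the function $\log Q$ is smooth near $x$ and
still has a local maximum there. Since $\Delta\log P\ge0$ and $\Delta v=P$, its
Laplacian at $x$ satisfies
\begin{align*}
0&\ge\Delta\log P+\frac{\Delta v}{2A-v}+\frac{|\nabla v|^2}{(2A-v)^2}
-\frac{2\Delta\rho}{R^2-r^2}-\frac{2|\nabla\rho|^2}{(R^2-r^2)^2}\\
&\ge\frac{P}{2A-v}-\frac{12R^2}{(R^2-r^2)^2}.
\end{align*}
Thus $Q\le Q(x)\le12R^2$ on $\overline B_R$. On $\overline B_{R/2}$ this gives
$P\le12R^2\cdot2A\,/(\frac34R^2)^2\le43A/R^2$.
\end{proof}

\begin{lemma}\label{lem:lower}
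Let $w\in C^2(M)$ satisfy $\Delta w\ge0$ and $\Delta w\not\equiv0$. Then there is
$\delta>0$ such that $\max_{\overline B_R}w\ge\delta h(R)$ for all large $R$.
\end{lemma}

\begin{proof}
Fix $s\ge1$ with $\mu:=\int_{B_s}\Delta w>0$. For $R>s$ put
$m=\max_{\overline B_R}w$ and $H=h(R)-h(s)$, and let $f=1+m-w$, so that $f\ge1$
on $\overline B_R$. Let $\eta$ be the Lipschitz function equal to $1$ on $B_s$,
to $(h(R)-h(r))/H$ on $B_R\setminus B_s$, and to $0$ elsewhere. Integrating by
parts and completing the square, we get
\[
\frac{\mu}{1+m-\min_{\overline B_s}w}
\le\int_{B_R}\frac{\eta^2}{f}\,\Delta w
=-\int_{B_R}\Bigl(\frac{2\eta\langle\nabla\eta,\nabla w\rangle}{f}
+\frac{\eta^2|\nabla w|^2}{f^2}\Bigr)
\le\int_{B_R}|\nabla\eta|^2 .
\]
Since $tV'\le2V$, the last integral equals
\[
\frac1{H^2}\int_s^R\frac{t^2\,V'(t)}{V(t)^2}\,dt
\le\frac2{H^2}\int_s^R\frac{t\,dt}{V(t)}=\frac2H .
\]
Hence $m\ge\frac\mu2h(R)-C$ with $C$ independent of $R$. As $h(R)\to\infty$, we
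may take $\delta=\mu/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:P}, we may apply Lemma~\ref{lem:lower} to $w=\log P$. Since
$\Delta v>0$, the maximum $A$ of $v$ on $\overline B_R$ is attained on $\{r=R\}$.
So for large $R$, Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\[
\delta\,h(R/2)\le\max_{\overline B_{R/2}}\log P\le\log\frac{43A}{R^2}
=\log43-\frac12\Bigl(\min_{\{r=R\}}u+4\log R\Bigr).
\]
Since $V$ is nondecreasing, $q(2t)\le4q(t)$, and therefore
$h(R)\le h(2)+4h(R/2)$. As $h(R)\to\infty$, the theorem follows with
$\varepsilon=\delta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:CFG}]
Suppose that $(M,u)$ is not standard. By Theorem~\ref{th:main} and
\eqref{eq:hyp}, there is $R_0>c$ such that $\varepsilon h\le(qF)^\beta$ on
$[R_0,\infty)$. Since $q(t)=th'(t)$ and $1/\beta>1$,
\[
\int_{R_0}^\infty\frac{dt}{tF(t)}
\le\int_{R_0}^\infty\frac{h'(t)\,dt}{(\varepsilon h(t))^{1/\beta}}
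=\int_{h(R_0)}^\infty\frac{d\tau}{(\varepsilon\tau)^{1/\beta}}<\infty .
\]
This contradicts the hypothesis on $F$.
\end{proof}

\section{The order of the remainder is optimal}\label{sec:sharp}

This section is not needed for the proofs above. Let
$g=dr^2+\psi(r)^2d\theta^2$ be any smooth, complete, nonflat, rotationally
symmetric metric on $\R^2$ with $K\ge0$, and let $o$ be its pole. Then $\psi$ is
concave and positive on $(0,\infty)$, with $\psi(0)=0$ and $\psi'(0)=1$, so
$0\le\psi'\le1$. Equation \eqref{eq:L} has a smooth global radial solution $u$
for each value of $u(o)$; see \cite[Section~5]{CFG}. Put
$I=-\psi u'=\int_0^r\psi e^u$. As in \cite{CMR},
\[
\bigl(\tfrac12I^2+\psi^2e^u\bigr)'=2\psi'I'\le2I',
\]
so $I\le4$. Since $V(r)=2\pi\int_0^r\psi\le2\pi r\psi(r)$, we get
$-u'\le4/\psi\le8\pi h'$, and hence
\[
u(r)\ge u(1)-8\pi h(r)\qquad\text{for }r\ge1 .
\]
This solution is not standard. So on every such surface, Theorem~\ref{th:main}
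becomes false if $h$ is replaced by a function $\tilde h$ with
$\limsup_{R\to\infty}\tilde h(R)/h(R)=\infty$.

\end{document}
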